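\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{\bf Hunt's hypothesis and the sector condition for L\'evy-Khintchine
type generators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be a Hunt process on $\R^n$ whose generator has an elliptic,
roughly isotropic L\'evy-Khintchine type representation with Borel
coefficients, and whose symbol satisfies the Kanda-Forst condition uniformly in
the space variable. We assume no continuity of the coefficients, no duality and
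no uniqueness for the martingale problem.
\begin{enumerate}
\item[(i)] We prove that $X$ satisfies Hunt's hypothesis (H).
\item[(ii)] If the truncated variance is dominated by the tail of the jump
kernel, we prove that $X$ is associated with a regular lower bounded
semi-Dirichlet form for an explicit reference measure. This covers stable-like
processes with an arbitrary Borel index bounded away from $0$ and $2$.
\item[(iii)] For $n\ge2$ the condition in (ii) is also necessary: every
ellipticity class violating it contains an operator which fails the sector
condition on every open set and for every nonzero Radon measure.
\end{enumerate}
In particular, there is a uniformly elliptic diffusion which satisfies (H) but is
nowhere locally associated with a semi-Dirichlet form.
\vskip 0.4cm
\noindent{\it Keywords:} Hunt's hypothesis (H); Semi-Dirichlet form; Sector
condition; Stable-like process; Paraproduct; Convex integration
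\end{abstract}

\section{Introduction and main results}

Consider first a L\'evy process on $\R^n$ with L\'evy-Khintchine exponent $\psi$.
By Berg and Forst \cite{BF}, it is associated with a non-symmetric Dirichlet
form on $L^2(\R^n;dx)$ if and only if
\begin{equation}\label{KF}
|{\rm Im}\,\psi|\le C(1+{\rm Re}\,\psi).
\end{equation}
Kanda \cite{Ka} and Forst \cite{Fo} showed, for processes with bounded
continuous transition densities, that (\ref{KF}) also implies Hunt's hypothesis
(H): every semipolar set is polar.

The L\'evy-Khintchine formula was extended to Feller generators by Courr\`ege
\cite{Co}, and to Dirichlet generators and semi-Dirichlet forms by Sun and Zhang
\cite{SZ}. The latter authors proposed their representation as a tool for the old
problem of deciding which Markov processes satisfy (H). For dual diffusions they
pointed to a close connection between (H) and local association with a
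semi-Dirichlet form. This raises two questions. Can (H) be read off from the
coefficients of the representation? When do these coefficients give a
semi-Dirichlet form? We answer both for elliptic, roughly isotropic generators.

We consider the operator
\begin{align}\label{L}
Lu(x)={}&\sum_{i,j=1}^na_{ij}(x)\partial_i\partial_ju(x)+b(x)\cdot\nabla u(x)\nonumber\\
&+\int\big(u(x+y)-u(x)-y\cdot\nabla u(x)I_{\{|y|\le1\}}\big)k(x,y)\,dy,
\end{align}
where $a$ is symmetric and nonnegative definite, $k\ge0$, and $a,b,k$ are Borel.
For $0<r\le1$, put
$$
s(x,r)=\frac1{r^2}\Big(\tr a(x)+\int_{|y|\le r}|y|^2k(x,y)dy\Big),\qquad
\nu(x,r)=1+\int_{r<|y|\le1}k(x,y)dy,
$$
$$
h(x,r)=s(x,r)+\nu(x,r),\qquad b_r(x)=b(x)-\int_{r<|y|\le1}y\,k(x,y)dy .
$$

\begin{assum}\label{as}
There is $\kappa\ge1$ such that the following hold for all $x,x'\in\R^n$ and
$0<r\le1$.

\noindent (i) $s(x,1)\le\kappa$, and $k(x,y)\le\kappa|y|^{-n-1/\kappa}$ for
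$|y|>1$.

\noindent (ii) $(\tr a(x))I\le\kappa a(x)$, and $k(x,y')\le\kappa k(x,y)$ whenever
$|y|,|y'|\le1$ and $0<|y|\le2|y'|$.

\noindent (iii) $|b_r(x)|\le\kappa\,r\,h(x,r)$.

\noindent In addition, $L$ belongs to one of two cases.

\noindent Case 1 (variable order): $\nu(x,r)\le\kappa s(x,r)$.

\noindent Case 2 (fixed profile): $a=0$, $\nu(0,0+)=\infty$, and
$k(x,y)\le\kappa k(x',y)$ for $|y|\le1$.
\end{assum}

Given (i) and (ii), condition (iii) says that the exponents with coefficients
frozen at $x$ satisfy (\ref{KF}) uniformly in $x$. It holds if $b=0$ and $k$ is
even in $y$. Case 1 includes uniformly elliptic diffusions and
$-(-\Delta)^{\alpha(x)/2}$ for any Borel $\alpha:\R^n\to[\alpha_0,2]$,
$\alpha_0>0$. Case 2 requires no lower scaling, and includes kernels comparable
to $|y|^{-n}$ near the origin.

An {\it $L$-process} is a conservative Hunt process $X$ on $\R^n$, with Borel
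transition function, such that $u(X_t)-\int_0^tLu(X_{t'})dt'$ is a
$P^x$-martingale for all $x$ and all $u\in C^2_b(\R^n)$. Its jumps have
compensator $k(X_{t-},y)dy\,dt$ (cf.\ \cite[Theorem II.2.42]{JS}). Our results
apply to every $L$-process. We do not study existence. Strong Markov solutions
are known to exist when $a$ is uniformly elliptic \cite{Kr,AP} and when the
symbol is continuous in $x$ \cite{Ku}. This covers the operators constructed in
Section 4.

Our first main result is the following.

\begin{thm}\label{thmH}
Under Assumption \ref{as}, every $L$-process satisfies (H). The same is true if
$a$ is bounded and uniformly elliptic, $b$ is bounded, and $k$ is any kernel with
$\sup_x\int(1\wedge|y|^2)k(x,y)dy<\infty$.
\end{thm}

We call $\cE$ a lower bounded semi-Dirichlet form if
$\cE_\gamma=\cE+\gamma(\cdot,\cdot)$ is a semi-Dirichlet form for some
$\gamma\ge0$. Let $G_1$ be the 1-resolvent kernel of $X$ and define
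$$
m(B)=\int_{\R^n}G_1(x,B)\,dx .
$$
For a L\'evy process, $m$ is Lebesgue measure. Put
$$
\Gamma(u,v)(x)=\int(u(x+y)-u(x))(v(x+y)-v(x))k(x,y)dy,\qquad\Gamma(u)=\Gamma(u,u),
$$
and let $W$ be the set of Borel functions $u$ with
$$
\|u\|_W^2:=\int\Gamma(u)\,dm+\int u^2dm+\int u^2dx<\infty .
$$

\begin{thm}\label{thmS}
Suppose that Assumption \ref{as} holds and that
\begin{equation}\label{NG}
\sup_{x\in\R^n,\ 0<r\le1}\frac{s(x,r)}{\nu(x,r)}<\infty .
\end{equation}
Let $X$ be an $L$-process. Then $m$ is a Radon measure with full support, and $X$
is associated with a regular lower bounded semi-Dirichlet form $(\cE,D(\cE))$ on
$L^2(\R^n;m)$. This form is the closure of
$$
\cE(u,v)=-\int v\,Lu\,dm,\qquad u,v\in C_0^\infty(\R^n).
$$
Its domain consists of the $m$-classes of the functions in $W$, and
$\cE_1(u,u)=\frac12\|u\|_W^2$ for $u\in W$.
\end{thm}

For $-(-\Delta)^{\alpha(x)/2}$, condition (\ref{NG}) means $\sup\alpha<2$. The
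next theorem shows that (\ref{NG}) is the exact dividing line. Let $L_0$ be an
operator with constant coefficients $a=\sigma I$, $b=0$, $k=j(|y|)$ which
satisfies Assumption \ref{as}. Its {\it ellipticity class} consists of the
operators (\ref{L}) such that $b=0$, $k$ is even in $y$, and for some $C$,
$$
C^{-1}\sigma I\le a(x)\le C\sigma I,\qquad C^{-1}j(|y|)\le k(x,y)\le Cj(|y|).
$$
All of these satisfy Assumption \ref{as}. If $L_0$ satisfies (\ref{NG}), then
Theorem \ref{thmS} applies to the whole class.

\begin{thm}\label{thmN}
Let $n\ge2$ and suppose that $L_0$ does not satisfy (\ref{NG}). Then its
ellipticity class contains an operator $L$ with the following property. There
are no open set $U$, nonzero Radon measure $\mu$ on $U$ and constants
$\gamma,K\ge0$ for which $\cQ(u,v)=\int(\gamma u-Lu)v\,d\mu$ satisfies
\begin{equation}\label{sec}
\cQ(u,u)\ge0,\qquad \cQ(u,v)^2\le K^2\cQ(u,u)\cQ(v,v),\qquad
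u,v\in C_0^\infty(U).
\end{equation}
Consequently, the part of an $L$-process on $U$ is never associated with a lower
bounded semi-Dirichlet form on $L^2(U;\mu)$.
\end{thm}

The sector condition implies (H) up to exceptional sets, by Silverstein \cite{Si}
and Fitzsimmons \cite{Fi}. Theorems \ref{thmH} and \ref{thmN} with $L_0=\Delta$
show that the converse fails for uniformly elliptic diffusions, even locally and
with a free choice of reference measure. Note that, unlike \cite{SZ}, we impose
no condition on the co-generator.

Let us compare with earlier work. Fukushima and Uemura \cite{FU} and Schilling
and Wang \cite{SW} constructed semi-Dirichlet forms from jump kernels whose
antisymmetric part is of lower order. For $-(-\Delta)^{\alpha(x)/2}$, the result of
\cite{SW} requires
$$
\int_0^1(\omega(r)\log r)^2r^{-1-\sup\alpha}dr<\infty,
$$
where $\omega$ is the modulus of continuity of $\alpha$. Theorem \ref{thmS} needs
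no continuity, because the reference measure is adapted to the process. For
rough kernels, even the integral Aleksandrov-Bakelman-Pucci estimates in
Lebesgue spaces can fail \cite{JX}. For second order operators whose invariant
density is an $A_2$ weight, the sector condition follows from the square root
estimates of Escauriaza, Hidalgo-Palencia and Hofmann \cite{EHH}.

As for (H), Hu and Sun \cite{HS} proved it for L\'evy processes with a
nondegenerate Gaussian part. Beyond L\'evy processes it has been obtained from the
sector condition, from absolutely continuous changes of measure \cite{HSW}, and
from a triangle property of the Green function \cite{HN}. Theorem \ref{thmH}
uses only pointwise bounds on the coefficients. Some restriction on the jumps is
unavoidable. Sun \cite{Su} recently found driftless subordinators which fail (H).
Also, for $\Delta u(x)+u(0)-u(x)$ on $\R^2$ the origin is thin but not polar.

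Theorems \ref{thmH}, \ref{thmS} and \ref{thmN} are proved in Sections 2, 3 and 4,
which are independent. Section 2 adapts the hitting estimate of Krylov and
Safonov \cite{KS} and ends with the classical nearest point argument of potential
theory (cf.\ \cite{HN}). Section 3 rests on a pointwise Leibniz type rule for a
paraproduct in the sense of Bony \cite{Bo}, used as a primitive of $v\,du$ in the
spirit of \cite{LV}. Section 4 uses Kuiper's corrugations in the form given by
Lewicka and Pakzad \cite{LP}.

Hereafter $c,C$ denote positive constants which depend only on $L$ and on the
indicated parameters, and $f\asymp g$ means $cg\le f\le Cg$. We write $|A|$ for
Lebesgue measure, $r_l=2^{-l}$ and $Z_l=\{r_{l+1}<|y|\le r_l\}$. We have
$h(x,r)\le h(x,r/2)\le4h(x,r)$. Splitting the integral in (\ref{L}) at $|y|=r$
gives
\begin{equation}\label{basic}
|Lf(x)|\le Ch(x,r)\big(\|f\|_\infty+r\|\nabla f\|_\infty+r^2\|\nabla^2f\|_\infty\big).
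\end{equation}

\section{Hunt's hypothesis for elliptic generators}

Throughout this section, $X$ is as in Theorem \ref{thmH}. In the second situation
of that theorem $h(x,r)\asymp r^{-2}$, so Assumption \ref{as}(iii) and
(\ref{basic}) still hold. Let $D_A$ and $T_A$ be the entry time and the hitting
time of $A$, and let $\tau(x,r)$ be the exit time from the ball $B(x,r)$. Applying
(\ref{basic}) to a bump function and using $h\ge1$, we get for every stopping
time $T$
\begin{equation}\label{exit}
P^x(\tau(x,r)\le T)\le CE^x\int_0^{T\wedge\tau(x,r)}h(X_t,r)dt .
\end{equation}

For $y\in Z_l$ put $\underline k(x,y)=\inf_{Z_l}k(x,\cdot)$, and set
$$
\underline s(x,r)=r^{-2}\Big(\lambda_{\min}(a(x))+\int_{|y|\le r}|y|^2\underline k(x,y)dy\Big).
$$
A {\it scale} is a number $r_l\le1/(10n)$. In Case 2 we call a scale $r$
{\it elliptic} if $s(0,r)>\nu(0,r)$. In the other situations we call every scale
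elliptic. Under Assumption \ref{as}(ii), $\underline s(x,r/8)\asymp s(x,r)$. Hence,
in all situations,
\begin{equation}\label{ell}
\underline s(x,r/8)\ge c\,h(x,r)\quad\mbox{for all $x$ and all elliptic $r$}.
\end{equation}

\subsection{Hitting estimates}

\begin{lem}\label{hit1}
Let $r$ be elliptic.

\noindent (i) If $N\ge1$ and $|x-z|\le Nr$, then
$P^x(D_{\overline B(z,r/4)}<\tau(z,2Nr))\ge c(N)$.

\noindent (ii) There is $\eta_0\in(0,1)$, independent of $r$, such that
$P^x(D_A<\tau(x,r/4))\ge c$ for every Borel set $A$ with
$|B(x,r/4)\setminus A|<\eta_0r^n$.
\end{lem}

\begin{proof}
(i) Let $g=\vartheta(|\cdot-z|^2/r^2)$, where $\vartheta$ is smooth, bounded and
nondecreasing, with $\vartheta(t)=t$ on $[0,9N^2]$. Let $f=e^{-\lambda g}$ and
$\delta_y=g(x+y)-g(x)$. Then
$$
\frac{Lf}{f}(x)=-\lambda Lg+\lambda^2a\nabla g\cdot\nabla g
+\int(e^{-\lambda\delta_y}-1+\lambda\delta_y)k(x,y)dy .
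$$
Suppose $r/4\le|x-z|\le2Nr$. Then $|\nabla g(x)|\ge1/(2r)$. The integrand is
nonnegative. If $|y|\le r/8$ and $y\cdot(x-z)\le-\frac12|y||x-z|$, then
$\delta_y\le-|y|/(8r)$. So (\ref{basic}) and (\ref{ell}) give
$Lf/f\ge(c\lambda^2-C(N)\lambda)h(x,r)\ge1$ for a large $\lambda=\lambda(N)$. Thus
$X$ leaves this annulus in finite time. By optional stopping, the probability in
(i) is at least $e^{-\lambda N^2}-e^{-4\lambda N^2}$.

(ii) We may assume that $A$ is a compact subset of $B(x,r/4)$. Put
$O=B(x,r/4)\setminus A$. By the theorems of Brenier and McCann
\cite[Theorems 2.12 and 4.8]{Vi}, there is a convex function $\Phi$ on $\R^n$,
with $\Phi(x)=0$, whose gradient lies in the centred ball of volume $|O|$ and which
satisfies $\det\nabla^2\Phi=1$ a.e.\ on $O$. Hence
$$
|\nabla\Phi|\le C\eta_0^{1/n}r,\qquad \Delta\Phi\ge nI_O\ \mbox{ as distributions}.
$$
Let $\Phi_\epsilon$ be mollifications of $\Phi$, multiplied by a cutoff which
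equals 1 on $B(x,r)$ and vanishes off $B(x,2r)$. Let $x'\in O\cap B(x,r/8)$. By
convexity, Assumption \ref{as}(iii) and the evenness of $\underline k$,
\begin{align*}
L\Phi_\epsilon(x')\ge{}&\lambda_{\min}(a(x'))\Delta\Phi_\epsilon(x')
+\int_{|y|\le r/8}(\Phi_\epsilon(x'+y)-\Phi_\epsilon(x'))\underline k(x',y)dy\\
&-C\eta_0^{1/n}r^2h(x',r).
\end{align*}
The first term and the contribution of each $Z_l$ are nonnegative, and
$\Delta\Phi_\epsilon(x')\ge n$ for small $\epsilon$.

For $r_l\le r/8$, at least half of $x'+Z_l$ lies in $O$, or at least half lies in
$A$. In the first case $|O\cap B(x',(1-c)r_l)|\ge|Z_l|/4$. The derivative in $t$ of
the mean of $\Phi$ over $\partial B(x',t)$ is at least $ct^{1-n}|O\cap B(x',t)|$.
Therefore $\int_{Z_l}(\Phi(x'+y)-\Phi(x'))dy\ge cr_l^{n+2}$. In the second case
$\int_{Z_l}|y|^2\underline k\,dy\le2r^2\int_{Z_l}I_A(x'+y)k\,dy$. Write
$J_A(x')=\int I_A(x'+y)k(x',y)dy$. For small $\eta_0$, (\ref{ell}) now yields
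$$
\liminf_{\epsilon\to0}L\Phi_\epsilon(x')+Cr^2J_A(x')\ge cr^2h(x',r).
$$

Let $\tau=\tau(x,r/8)$ and $p=P^x(D_A\le\tau,\,D_A<\infty)$. The compensation formula
gives $E^x\int_0^{D_A\wedge\tau}J_A(X_t)dt\le p$. By optional stopping and Fatou's
lemma,
$$
E^x\int_0^{D_A\wedge\tau}h(X_t,r)dt\le C\eta_0^{1/n}+Cp .
$$
By (\ref{exit}), $1-p\le C\eta_0^{1/n}+Cp$. So $p\ge c$ if $\eta_0$ is small. On the
event defining $p$ we have $D_A<\tau(x,r/4)$.
\end{proof}

\begin{lem}\label{hit2}
Let $Q$ be a closed cube with centre $z$ and elliptic side $r$. Let $A\subset Q$
be compact with $|A|\ge|Q|/3$. Then $P^x(D_A<\tau(z,5\sqrt n\,r))\ge c$ for all
$x\in Q$.
\end{lem}

\begin{proof}
Say that $x$ {\it leads to} $A$ if the probability in the statement is bounded
below by a positive constant depending only on $L$. Let $Q'$ be a dyadic subcube of
$Q$ with elliptic side in which $A$ has density greater than $1-\eta_0$. By Lemma
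\ref{hit1} with $N=2\sqrt n$, every point of the parent of $Q'$ leads to $A$. If
$Q'=Q$, every point of $Q$ does.

Suppose first that all scales below $r$ are elliptic. If $|A|\le(1-\eta_0)|Q|$, let
$A^*$ be the union of the parents of the maximal cubes $Q'$ as above. The
Calder\'on-Zygmund lemma \cite[Lemma 4.2]{CC} gives $|A^*|\ge|A|/(1-\eta_0)$. So
$A^*$ has a compact subset of measure at least $(1+\eta_0)|A|$, all of whose points
lead to $A$. After a bounded number of repetitions the density in $Q$ exceeds
$1-\eta_0$. The strong Markov property finishes the proof.

Otherwise we are in Case 2, and we stop the decomposition at a fixed scale, as in
\cite{ABP}. Let $\rho\le r$ be such that all scales in $[\rho,r]$ are elliptic and
$\rho/2$ is not. With $q=\nu(0,\rho/2)-\nu(0,\rho)$,
$$
s(0,\rho)\le\tfrac14s(0,\rho/2)+q\le\tfrac14(\nu(0,\rho)+q)+q\le\tfrac14s(0,\rho)+\tfrac54q .
$$
Hence $q\ge ch(0,\rho)$. By Assumption \ref{as}(ii),
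$k(x,y)\ge c\rho^{-n}h(x,\rho)$ for $0<|y|\le2\sqrt n\rho$.

Let $A'$ be the union of the closed dyadic subcubes of side $\rho$ in which $A$ has
density at least $1/6$. Then $|A'|\ge|Q|/6$. Within distance $\rho$ of $A'$, the rate
of jumps into $A$ is at least $ch(\cdot,\rho)$. So, by (\ref{exit}) with $T=D_A$,
every point of $A'$ leads to $A$. Now apply the preceding paragraph to $A'$, keeping
all of $A^*$ at each step. Only unions of closed cubes of side $\rho$ occur, so only
elliptic scales are used.
\end{proof}

We also need an estimate at the remaining scales. For small $d>0$, let $r(d)$ be
the scale in $(d/(20\sqrt n),\,d/(10\sqrt n)]$. Suppose that $r(d)$ is not elliptic,
so that we are in Case 2. Define
$$
\pi_{x,d}(dy)=\nu(0,d)^{-1}k(0,y-x)I_{\{3d<|y-x|<1/2\}}dy .
$$
Since $\nu(0,3d)\asymp\nu(0,d)\to\infty$, its mass is at least $c$ for small $d$. We
have $h(\cdot,d/2)\le C\nu(0,d)$, so $E^z\tau(z,d/2)\ge c/\nu(0,d)$ by (\ref{exit}).
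The compensation formula and Assumption \ref{as}(ii) then give
\begin{equation}\label{jump}
P^z(X_{\tau(z,d/2)}\in\cdot\,)\ge c\,\pi_{x,d}\qquad\mbox{whenever }|z-x|\le d .
\end{equation}

\subsection{Proof of Theorem \ref{thmH}}

It suffices to prove that a thin Borel set $N$ is polar (cf.\
\cite[Lemma 2.1]{HSW}). First, for every $x$,
\begin{equation}\label{thin}
\lim_{\rho\downarrow0}P^x(T_N<\tau(x,\rho))=0 .
\end{equation}
Indeed, on the intersection of these events $X_t=x$ for all $t\le T_N$. Since $N$
has no regular points, $X_{T_N}\in N$ a.s.\ on $\{T_N<\infty\}$
\cite[Theorem I.11.4]{BG}. So $x\in N$ and $T_N=0$ a.s.\ on the intersection, which
is therefore a null event.

Next, $|N|=0$. Otherwise let $x$ be a density point of $N$. If there are
arbitrarily small elliptic scales, then Lemma \ref{hit2}, applied to compact
subsets of $N\setminus\{x\}$, contradicts (\ref{thin}). If not, note that $N$
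fills at least half of $x+Z_l$ for all large $l$. Hence
$\liminf_{d\to0}\pi_{x,d}(N\cap B(x,\rho))\ge c$ for every $\rho$, and (\ref{jump})
contradicts (\ref{thin}). It follows that a.s.\ no jump of $X$ lands in $N$.

Suppose that $N$ is not polar, and fix $\eta>0$. For an open ball $B$, let
$\tau_{2B}$ be the entry time of the complement of the doubled ball. By
(\ref{thin}), the sets
$$
\{x\in N\cap B:\ P^x(T_N<\tau_{2B})\le\eta\}
$$
cover $N$ as $B$ runs over the rational balls. So one of them contains a non-polar
compact set $F$. Put $\Lambda=\{T_F<\tau_{2B}\}$ and $u(x)=P^x(\Lambda)$. Then
$u\le\eta$ on $F$. The process visits $F$ only at countably many times, and is
continuous at these times. The Markov property at a suitable fixed time therefore
gives a point $x_0\notin F$ with $u(x_0)>0$.

Let $T_i$ be the entry time of the $1/i$-neighbourhood of $F$. Under $P^{x_0}$,
$T_i\uparrow T_F$ by quasi-left continuity. Hence, a.s.,
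$\Lambda=\{T_i<\tau_{2B}\mbox{ for all }i,\ \sup_iT_i<\infty\}$. On $\Lambda$ we have
$T_i<T_F$, and by martingale convergence
$$
u(X_{T_i})=P^{x_0}(\Lambda\mid\mathcal F_{T_i})\to1 .
$$
So there are points $x\notin F$, arbitrarily close to $F$, with $u(x)>1-\eta$. Take
such an $x$. Let $z$ be a nearest point of $F$, $d=|x-z|$ and $r=r(d)$.

If $r$ is not elliptic, (\ref{jump}) gives $1-u(x)\ge c\int(1-u)d\pi_{x,d}$ and
$u(z)\ge c\int u\,d\pi_{x,d}$. Adding these, we get $2\eta\ge c$.

If $r$ is elliptic, let $Q$ be the cube of side $r$ centred at $x$. One of the sets
$Q\cap\{u\le1/2\}$ and $Q\cap\{u>1/2\}$ contains a compact set of measure at least
$|Q|/3$. In the first case Lemma \ref{hit2} gives $1-u(x)\ge c$, because
$B(x,5\sqrt n\,r)$ does not meet $F$. In the second case Lemmas \ref{hit1}(i) and
\ref{hit2} give $u(z)\ge c$.

In every case $\eta$ is bounded below by a positive constant depending only on $L$.
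Since $\eta$ was arbitrary, this is a contradiction. \qed

\section{Semi-Dirichlet forms associated with elliptic generators}

Throughout this section, we work in the setting of Theorem \ref{thmS}. Since
$r^2\nu(x,r)\to0$, (\ref{NG}) forces $a=0$. Moreover, $h\asymp\nu$. Write
$L=L'+L''$, where $L''$ is the part of (\ref{L}) coming from $|y|>1$.

\subsection{The reference measure and the choice of scales}

Let $w(x)=(1+|x|^2)^{-(n+1/\kappa)/2}$ and $w_R=w((\cdot-z)/R)$ for $R\ge1$. We have
$|L'w_R|\le CR^{-1}w_R$. The jumps with $1<|y|\le R$ contribute at most
$Cw_RR^{-1}\int_1^Rt^{-1/\kappa}dt$ to $|Lw_R|$. Since $w*w\le Cw$, those with $|y|>R$
contribute at most $CR^{-1/\kappa}w_R$. So $|Lw_R|\le w_R/2$ for a large $R$
independent of $z$. As $G_1(1-L)w_R=w_R$, we obtain
\begin{equation}\label{lyap}
G_1[w(\cdot-z)]\le Cw(\cdot-z),\qquad \sup_z\int w(x-z)m(dx)<\infty .
\end{equation}
Hence $m$ is Radon, and for Borel $g\ge0$,
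\begin{equation}\label{land}
\int m(dx)\int_{|y|>1}g(x+y)|y|^{-n-1/\kappa}dy\le C\int g\,dx .
\end{equation}
Integrating the identity $G_1(1-L)f=f$ gives
\begin{equation}\label{inv}
\int Lf\,dm=\int f\,dm-\int f\,dx,\qquad f\in C_0^\infty(\R^n).
\end{equation}
Take $f=uv$. For $u,v\in C_0^\infty(\R^n)$ we get
\begin{equation}\label{form}
\cE_1(u,v)=\int uv\,dx+\int(uLv+\Gamma(u,v))dm,\qquad \cE_1(u,u)=\tfrac12\|u\|_W^2 .
\end{equation}
The second identity shows that a test function which vanishes $m$-a.e.\ is zero.
Thus $m$ has full support.

For $l\ge0$, put $q_l(x)=\int_{Z_l}k(x,y)dy$ and
$\nu_l(x)=\nu(x,r_l)=1+\sum_{i<l}q_i(x)$. By Assumption \ref{as},
$k\asymp q_lr_l^{-n}$ on $Z_l$, $q_{l+1}\asymp q_l$ and $q_l\le C\nu_l$. Let
$\epsilon_l=\log(\nu_{l+1}(0)/\nu_l(0))$. Then
\begin{equation}\label{eps}
q_l(x)\asymp\epsilon_l\nu_l(x),\qquad 0<\epsilon_l\le C,\qquad\sum_l\epsilon_l=\infty .
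\end{equation}
This is clear in Case 2. In Case 1, (\ref{NG}) gives
$$
\kappa^{-1}\nu_l\le s(\cdot,r_l)\le\sum_{i=l}^{l+N-1}q_i+4^{-N}s(\cdot,r_{l+N})
\le C(N)q_l+C4^{-N}\nu_l .
$$
Taking $N$ large, we find $q_l\asymp\nu_l$, which proves (\ref{eps}).

For $t\in[0,1)$, let $J_t$ consist of $0$ and of those $l\ge1$ for which the interval
$[\log\nu_l(0),\log\nu_{l+1}(0))$ meets $t+\mathbb Z$. Write
$J_t=\{0=l_0<l_1<\cdots\}$. Since $\sum_{l_i<l<l_{i+1}}\epsilon_l\le1$, (\ref{eps})
gives
\begin{equation}\label{next}
\nu_{l_{i+1}}(x)\le C\nu_{l_i}(x).
\end{equation}

For a Borel function $u$, define
\begin{align*}
D_lu(x)={}&r_l^{-n}\int_{|y|\le2r_l}|u(x+y)-u(x)|dy\\
&+\Big(r_l^{-n}\int_{r_l/4<|y|\le2r_l}|u(x+y)-u(x)|^2dy\Big)^{1/2},
\end{align*}
$$
\cG(u)=\sum_{l\ge0}q_l(D_lu)^2,\qquad \cG_t(u)=\cG(u)+\sum_{l\in J_t}\nu_l(D_lu)^2 .
$$

\begin{lem}\label{G}
$\int_0^1\int\cG_t(u)\,dm\,dt\le C\int\cG(u)\,dm\le C\|u\|_W^2$.
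\end{lem}

\begin{proof}
For $l\ge1$, the set $\{t:l\in J_t\}$ has measure at most $\epsilon_l$. Also
$q_0\asymp1$. So the first inequality follows from (\ref{eps}).

Let $\delta_i$ be the quadratic mean of $u(x+\cdot)-u(x)$ over $Z_i$, and set
$q_{-1}=1$. Then $D_lu(x)\le C\sum_{i\ge l-1}2^{-n(i-l)}\delta_i$. By Assumption
\ref{as}(ii), $q_l\le C2^{n(i-l)}q_i$ for $i\ge l-1$. Young's inequality for
convolutions gives
$$
\cG(u)\le C\sum_{i\ge-1}q_i\delta_i^2\le C\Gamma(u)+C\delta_{-1}^2 .
$$
The integral of the last term is bounded by means of (\ref{land}).
\end{proof}

\subsection{A pointwise Leibniz type rule}

Fix a smooth probability density $\varphi$ supported in $B(0,1/2)$. Let $S_l$ be
convolution with $r_l^{-n}\varphi(\cdot/r_l)$. For $j=0,1,2$,
\begin{equation}\label{smooth}
|\nabla^j(S_lu-u(x))|\le Cr_l^{-j}D_lu(x)\quad\mbox{on }\overline B(x,r_l).
\end{equation}
Fix $t$ and define
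$$
p_i=S_{l_i}v\cdot(S_{l_{i+1}}u-S_{l_i}u),\qquad \Pi_t(u,v)=\sum_{i\ge0}p_i .
$$
For $u,v\in C_b^\infty(\R^n)$, the series converges uniformly together with all its
derivatives. We need the following form of the Coifman-Meyer estimate.

\begin{lem}\label{CM}
For Lebesgue norms, $\|\sum_{i=i_0}^{i_1}p_i\|_1\le C\|u\|_2\|v\|_2$, uniformly in
$i_0,i_1$ and $t$.
\end{lem}

\begin{proof}
Let $E_i$ be the conditional expectation on the dyadic cubes of side $r_{l_i}$, and
let $R_i=S_{l_i}-E_i$. It is known that $\sum_i\|R_if\|_2^2\le C\|f\|_2^2$
\cite[\S3]{JSW}. Hence also $\sum_i\|(S_{l_{i+1}}-S_{l_i})f\|_2^2\le C\|f\|_2^2$. Write
$$
p_i=R_iv\,(S_{l_{i+1}}-S_{l_i})u+E_iv\,(R_{i+1}-R_i)u+E_iv\,(E_{i+1}-E_i)u .
$$
The sum of the first terms is bounded by the Cauchy-Schwarz inequality. So is the
sum of the second terms, after summation by parts. The third terms form a martingale
transform. Its $L^1$-norm is at most $C\|\sup_i|E_iv|\|_2\|u\|_2\le C\|u\|_2\|v\|_2$,
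by the inequalities of Davis and Doob.
\end{proof}

\begin{thm}\label{leib}
For $u,v\in C_b^\infty(\R^n)$, at every point of $\R^n$,
$$
|L'\Pi_t(u,v)-vL'(u-S_0u)|+|\Pi_t(u,v)-v(u-S_0u)|\le C\,\cG_t(u)^{1/2}\cG_t(v)^{1/2}.
$$
\end{thm}

\begin{proof}
Fix $x$. Since $\Pi_t(u,1)=u-S_0u$, neither side changes when constants are added to
$u$ and $v$. So we may assume $u(x)=v(x)=0$. Put $U_i=D_{l_i}u(x)$ and
$V_i=D_{l_i}v(x)$. By (\ref{smooth}), for $j=0,1,2$,
$$
|\nabla^jp_i|\le Cr_{l_{i+1}}^{-j}V_i(U_i+U_{i+1})\quad\mbox{on }\overline B(x,r_{l_{i+1}}).
$$
As $\nu_l\ge1$, this gives the bound for $\Pi_t(u,v)(x)$. Now split $L'$ at
$|y|=r_{l_{i+1}}$. By Assumption \ref{as}(iii), (\ref{NG}) and (\ref{next}),
$$
\Big|L'p_i(x)-\int_{r_{l_{i+1}}<|y|\le1}p_i(x+y)k(x,y)dy\Big|\le C\nu_{l_i}V_i(U_i+U_{i+1}).
$$
The sum of the right-hand sides is at most $C\cG_t(u)^{1/2}\cG_t(v)^{1/2}$.

It remains to sum the integrals. Define $i(l)$ by $l_{i(l)}\le l<l_{i(l)+1}$. The sum
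equals
\begin{equation}\label{far}
\sum_{l\ge0}\int_{Z_l}\sum_{i\ge i(l)}p_i(x+y)\,k(x,y)dy .
\end{equation}
The rearrangement is justified by the bound
$|p_i(x+y)|\le C(u,v)(|y|+r_{l_i})r_{l_i}$, by (\ref{next}) and by
$\sum_l\nu_lr_l^2<\infty$.

Fix $l$ and let $i=i(l)$. On $x+Z_l$ we have $|S_{l_i}v|\le CV_i$ and
$|S_{l_i}u|\le CU_i$, while the mean of $|S_{l_{i+1}}u|$ is at most $CD_lu(x)$. So the
mean of $|p_i|$ is at most $CV_i(U_i+D_lu(x))$. On $x+Z_l$, the terms $p_{i'}$ with
$i'>i$ depend only on the values of $u$ and $v$ on $x+\{r_l/4<|y|\le2r_l\}$. We apply
Lemma \ref{CM} to the restrictions of $u$ and $v$ to this set. It shows that the mean
of $|\sum_{i'>i}p_{i'}|$ is at most $CD_lu(x)D_lv(x)$. Therefore (\ref{far}) is
bounded in absolute value by
$$
C\sum_lq_l\,(U_{i(l)}+D_lu(x))(V_{i(l)}+D_lv(x)).
$$
Since $\sum_{l:\,i(l)=i}q_l\le\nu_{l_{i+1}}\le C\nu_{l_i}$, the Cauchy-Schwarz
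inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}

{\it Step 1: the sector condition.} Let $u,v\in C_0^\infty(\R^n)$ and
$\Pi=\Pi_t(u,v)\in C_0^\infty(\R^n)$. We have
$$
vLu=\big(vL'(u-S_0u)-L'\Pi\big)+v(L'S_0u+L''u)+L'\Pi .
$$
The first term is bounded by Theorem \ref{leib}. For the second, note that
$$
|L'S_0u|+|u-S_0u|\le CD_0u\le C\cG(u)^{1/2},\qquad |L''u|\le C\Gamma(u)^{1/2}.
$$
For the third, (\ref{inv}) and (\ref{land}) give
$$
\Big|\int L'\Pi\,dm\Big|\le C\int|\Pi|dm+C\int|\Pi|dx .
$$
We bound these two integrals by Theorem \ref{leib} and Lemma \ref{CM}, respectively.
Averaging over $t$ and using Lemma \ref{G}, we obtain
$|\cE(u,v)|\le C\|u\|_W\|v\|_W$.

By (\ref{form}), this is the sector condition for $\cE_1$. A sectorial form given by an
operator is closable \cite[Proposition I.3.3]{MR}. Let $(\cE,D(\cE))$ be the closure.

{\it Step 2: $C_0^\infty(\R^n)$ is dense in $W$.} Let $u\in W$, and let
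$\chi_R=\chi(\cdot/R)$ be the usual smooth cutoffs. The increment of $(1-\chi_R)u$
from $x$ to $x+y$ tends to zero as $R\to\infty$. It is bounded by
$|u(x+y)-u(x)|+C|u(x)|(1\wedge|y|)$. By dominated convergence,
$\|u-\chi_Ru\|_W\to0$. So we may assume that $u$ has compact support.

Then $S_Nu\in C_0^\infty(\R^n)$. By (\ref{eps}) and Lemma \ref{G},
$\sum_N\epsilon_N\int\nu_N(D_Nu)^2dm<\infty$. So $\int\nu_N(D_Nu)^2dm\to0$ along a
subsequence, to which we restrict. Put $g_N=u-S_Nu$. Then $g_N\to0$ in $L^2(dx)$, and
also in $L^2(m)$ since $|g_N|\le CD_Nu$. By (\ref{land}), the contribution of $|y|>1$
to $\int\Gamma(g_N)dm$ tends to zero. By (\ref{smooth}) and (\ref{NG}), the
contribution of $|y|\le1$ to $\Gamma(g_N)(x)$ is at most a constant times
$$
\nu_N(D_Nu)^2+\int_{|y|\le r_N}(u(x+y)-u(x))^2k\,dy
+\sum_{l<N}q_lr_l^{-n}\int_{Z_l}g_N(x+y)^2dy .
$$
The $l$-th summand tends to zero and is at most $Cq_l(D_lu)^2$. Hence
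$\|g_N\|_W\to0$ by dominated convergence.

So each $u\in W$ represents an element of $D(\cE)$, and
$\cE_1(u,u)=\frac12\|u\|_W^2$. Conversely, a $\|\cdot\|_W$-Cauchy sequence has a
subsequence which converges $(m+dx)$-a.e., and its limit lies in $W$ by Fatou's lemma.
By continuity, (\ref{form}) holds for $u\in W$ and $v\in C_0^\infty(\R^n)$.

{\it Step 3: identification of the process.} Let $f\in C_0^\infty(\R^n)$ and
$u=G_1f$. By (\ref{lyap}), $u\in L^2(m+dx)$. The process
$M_t=u(X_t)+\int_0^t(f-u)(X_{t'})dt'$ is a c\`adl\`ag martingale. The left limit of
$u(X_t)$ is predictable and equals $u(X_t)$ for a.e.\ $t$. So the sum of
$(\Delta M)^2$ over the jump times of $X$ has compensator $\Gamma(u)(X_t)dt$. It\^o's
formula for $e^{-t}u(X_t)^2$ gives
$$
G_1\Gamma(u)(x)\le E^x\int_0^\infty e^{-t}d[M]_t\le2G_1(uf)(x).
$$
Integrating in $x$, we get $u\in W$.

Let $v\in C_0^\infty(\R^n)$. Since $a=0$, the martingale part of $v(X)$ is purely
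discontinuous. Its covariation with $M$ therefore has compensator
$\Gamma(u,v)(X_t)dt$. It\^o's formula for $e^{-t}(uv)(X_t)$ gives
$$
G_1(fv)=uv+G_1(uLv+\Gamma(u,v)).
$$
Integrating in $x$ and using (\ref{form}), we find $\cE_1(G_1f,v)=\int fv\,dm$.

Since $m$ is 1-excessive, the transition semigroup of $X$ acts on $L^2(\R^n;m)$ as a
strongly continuous semigroup with norm at most $e^{t/2}$. We have just shown that its
1-resolvent is that of $\cE$. Hence it is the semigroup of $\cE$. It is Markovian, so
$\cE_1$ is a semi-Dirichlet form. Regularity follows from Step 2. \qed

\section{Elliptic generators which are nowhere sectorial}

\subsection{Periodic diffusions with large sector constant}

For a smooth positive definite matrix field $a$ on the torus $\mathbb T^n$, write
$L_a=\sum a_{ij}\partial_i\partial_j$. Let $\mu_a$ be its unique invariant probability
measure, and put $\cE^a(u,v)=-\int vL_au\,d\mu_a$. Let $K(a)$ be the least $K$ such
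that $\cE^a(u,v)^2\le K^2\cE^a(u,u)\cE^a(v,v)$ for all smooth $u,v$.

\begin{thm}\label{cell}
For $n\ge2$, $\sup\{K(a):\ 10^{-8}I\le a\le I\}=\infty$.
\end{thm}

The idea is to move almost all of the invariant mass into strips on which a given
test function is constant. For a vector field $\xi$ on $\R^2$, put
$e(\xi)=\frac12(\nabla\xi+\nabla\xi^T)$. Its cofactor matrix satisfies
$\sum\partial_i\partial_j(\cof e(\xi))_{ij}=0$. We use the operator norm for matrices,
write $p^{\otimes2}=p\otimes p$, and fix $\varepsilon=10^{-5}$.

\begin{lem}\label{step}
Let $A\subset\R^2$ be bounded and open. Let $M$ be a smooth symmetric matrix field with
$|M-I|<1/10$ on $A$. Let $f$ be smooth, with $\supp\nabla f\subset A$ and
$|\nabla f|\le1/10$. For every $\delta>0$ there are $\xi\in C_0^\infty(A;\R^2)$, an
open set $A'\subset A$ and a smooth function $f'$ such that $M'=M+e(\xi)$ satisfies
$$
\tfrac\varepsilon2I\le M'\le52I\ \mbox{ on }A,\qquad
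|M'-\varepsilon I|<\tfrac{\varepsilon}{10}\ \mbox{ on }A',
$$
and $\supp\nabla f'\subset A'$, $|\nabla f'|\le20$, $|f'-f|\le\delta$.
\end{lem}

\begin{proof}
Choose $\theta\in C_0^\infty(A)$ with $0\le\theta\le1$ and $\theta=1$ on an open set
$O\supset\supp\nabla f$. By Sard's theorem, the critical values of $f$ form a compact
null set. Choose a smooth $\zeta:\R\to[0,1]$ which vanishes near this set and satisfies
$\int(1-\zeta)<\delta/3$.

Let $\eta_1,\eta_2,\eta_3$ be unit vectors at mutual angles $2\pi/3$. Every symmetric
matrix $H$ equals $\sum_i\frac13(4H\eta_i\cdot\eta_i-\tr H)\eta_i^{\otimes2}$. If
$|H-I|<1/4$, the coefficients lie in $(1/3,1)$. Hence
$$
\theta^2\big(M-\varepsilon I-(\nabla f)^{\otimes2}\big)=\sum_{i=1}^3\beta_i^2\eta_i^{\otimes2},
\qquad\beta_i\in C_0^\infty(A),\quad0\le\beta_i\le1 .
$$
Put $g_0=f$. For $i=1,2,3$, with $T_i=\eta_i\cdot x/\varsigma_i$, define
\begin{align*}
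g_i&=g_{i-1}+\sqrt2\,\varsigma_i\beta_i\sin T_i,\\
\xi_i&=\varsigma_i\big(2\sqrt2\,\beta_i\sin T_i\,\nabla g_{i-1}
+\tfrac12\beta_i^2\sin(2T_i)\,\eta_i\big).
\end{align*}
As $\varsigma_i\to0$ with the earlier parameters fixed,
\begin{align*}
\nabla g_i&=\nabla g_{i-1}+\sqrt2\,\beta_i\cos T_i\,\eta_i+O(\varsigma_i),\\
e(\xi_i)&=(\nabla g_i)^{\otimes2}-(\nabla g_{i-1})^{\otimes2}-\beta_i^2\eta_i^{\otimes2}+O(\varsigma_i).
\end{align*}
Put $g=g_3$. For small parameters we have $|\nabla g|\le5$ and $|g-f|<\delta/3$, and
$g\notin\supp\zeta$ outside $O$.

Let $\varrho,\varrho^*$ be smooth nonnegative 1-periodic functions with mean 1. We
require that $\varrho\le2$ and $\varrho=0$ on $[0,1/3]$, and that $\varrho^*\le4$ and
$\supp\varrho^*\subset(0,1/3)+\mathbb Z$. Let $Y$ be a periodic primitive of
$\varrho-1$. Set $\xi_4=\varsigma_4Y(g/\varsigma_4)\nabla g$ and
$\xi=\xi_1+\dots+\xi_4$. If $\varsigma_1,\dots,\varsigma_4$ are chosen small in this
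order, then
$$
\big|M'-(1-\theta^2)M-\theta^2\varepsilon I-\varrho(g/\varsigma_4)(\nabla g)^{\otimes2}\big|<\varepsilon/10 .
$$
This gives both bounds on $M'$, with
$A'=\{x\in O:\ g(x)/\varsigma_4\in(0,1/3)+\mathbb Z\}$. Finally, set
$$
f'(x)=\int_0^{g(x)}\zeta(t)\varrho^*(t/\varsigma_4)\,dt .
$$
Then $\supp\nabla f'\subset A'$ and $|\nabla f'|\le20$. Also
$|f'-g|\le\delta/3+O(\varsigma_4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cell}]
We may assume $n=2$, since we can add the Laplacian in the other variables. Take two
discs $B_0,B_1$ with disjoint closures in the open unit square. Take a smooth $f_0$,
compactly supported in the square, which equals $0$ near $\overline B_0$ and $1$ near
$\overline B_1$. Let $A_0\supset\supp\nabla f_0$ be an open subset of the square which
misses both discs. Put $M_0=I$ and $\ell=\|\nabla f_0\|_\infty$.

Apply Lemma \ref{step} repeatedly, at step $i$ to $A_i$, $\varepsilon^{-i}M_i$ and
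$f_i/(10\ell\,200^i)$, and scale back. We obtain $M_i=I+e(\xi^{(i)})$, decreasing open
sets $A_i$ and functions $f_i$ such that
$$
|\varepsilon^{-i}M_i-I|<\tfrac1{10}\mbox{ on }A_i,\quad\supp\nabla f_i\subset A_i,\quad
|\nabla f_i|\le\ell\,200^i,\quad|f_i-f_0|\le\tfrac14 .
$$
At every point $M_i$ is positive definite, with eigenvalue ratio at most
$104/\varepsilon$. We regard $M_i$ and $f_i$ as defined on $\mathbb T^2$ and put
$a=\cof M_i/\tr M_i$. Then $10^{-8}I\le a\le I$ and $\mu_a=\frac12\tr M_i\,dx$. In
particular, $\mu_a=dx$ on $B_0\cup B_1$. Since $200^2\varepsilon=0.4$,
$$
\cE^a(f_i,f_i)=\int a\nabla f_i\cdot\nabla f_i\,d\mu_a\le2\ell^2(0.4)^i .
$$

Fix $g\in C_0^\infty(B_0\cup B_1)$ with integral $-1$ over $B_0$ and $1$ over $B_1$.
As $\int g\,d\mu_a=0$, there is a smooth periodic $u$ with $-L_au=g$ and $\min u=0$.
The Krylov-Safonov Harnack inequality \cite[Theorem 4.3]{CC} gives $u\le C$, with $C$
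independent of $i$. Hence $\cE^a(u,u)=\int gu\,dx\le C$. Since $f_i$ is constant on
each disc, $\cE^a(u,f_i)=\int gf_i\,dx\ge1/2$. So $K(a)\to\infty$ as $i\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thmN}}

The next lemma removes the dependence on the reference measure.

\begin{lem}\label{blow}
Suppose that (\ref{sec}) holds. Let $a$ be a smooth periodic positive definite matrix
field. Let $R_l>0$, $0<t_l\to0$, and $0\le\phi_l\in C_0^\infty(U)$ with
$\int\phi_l^2d\mu>0$. For periodic $u$, write $u_l=u(\cdot/R_l)$. If
\begin{equation}\label{approx}
\int\big|t_lL(\phi_lu_l)-\phi_l(L_au)_l\big|\,\phi_l\,d\mu=o\Big(\int\phi_l^2d\mu\Big)
\end{equation}
for all $u\in C^\infty(\mathbb T^n)$, then $K(a)\le K$.
\end{lem}

\begin{proof}
Consider the images of the probability measures $\phi_l^2\mu/\int\phi_l^2d\mu$ under
$x\mapsto x/R_l\in\mathbb T^n$. Along a subsequence they converge weakly to some
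$\bar\mu$. By (\ref{approx}),
$$
\frac{t_l\,\cQ(\phi_lu_l,\phi_lv_l)}{\int\phi_l^2d\mu}\longrightarrow-\int vL_au\,d\bar\mu .
$$
So the limit form satisfies (\ref{sec}). It vanishes at $(1,1)$, hence
$\int L_au\,d\bar\mu=0$ for all $u$. Therefore $\bar\mu=\mu_a$.
\end{proof}

By Theorem \ref{cell}, we can fix a countable family $\mathcal A$ of smooth periodic
fields $a$, with $10^{-8}I\le a\le I$, on which $K(a)$ is unbounded. We construct $L$
so that, whenever (\ref{sec}) holds, Lemma \ref{blow} applies to every
$a\in\mathcal A$. This gives the required contradiction.

{\it The case $\sigma=0$.} Write $s(r),\nu(r)$ for the functions attached to $L_0$, and
put $V(r)=r^2s(r)$. Since (\ref{NG}) fails and $V(0+)=0$, there are $\rho_l\downarrow0$
with
$$
N_l:=(s(\rho_l)/\nu(\rho_l))^{1/4}\to\infty,\qquad V(\rho_{l+1})=o(V(\rho_l)).
$$
Put $R_l=N_l\rho_l$ and $t_l=R_l^2/V(\rho_l)$. Then $t_l\nu(\rho_l)=N_l^{-2}\to0$. In
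particular, $t_l\to0$ and $R_l\to0$.

For a positive definite matrix $H$ and a unit vector $\theta$, let
$$
\omega(H,\theta)=c_n(\det H)^{-1/2}(H^{-1}\theta\cdot\theta)^{-(n+2)/2}.
$$
Computing a Gaussian covariance in polar coordinates shows that, for a suitable $c_n$,
the spherical mean of $\frac12\omega(H,\theta)\theta^{\otimes2}$ is $H$. Let $(a_l)$
list each element of $\mathcal A$ infinitely often. Define
$$
k(x,y)=\omega(a_l(x/R_l),y/|y|)\,j(|y|)\quad\mbox{for }\rho_{l+1}<|y|\le\rho_l,
$$
and $k=j(|y|)$ for $|y|>\rho_1$. The resulting operator $L$ lies in the ellipticity
class, and its symbol is continuous.

Fix $a\in\mathcal A$ and consider those $l$ with $a_l=a$. Take $\phi_l=\phi$ fixed,
with $\int\phi^2d\mu>0$. In $L(\phi u_l)$, the jumps with $|y|>\rho_l$ contribute
$O(\nu(\rho_l))$. Those with $|y|\le\rho_{l+1}$ contribute $O(V(\rho_{l+1})R_l^{-2})$.
By Taylor's theorem, the remaining ones contribute
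$$
(V(\rho_l)-V(\rho_{l+1}))R_l^{-2}\big(\phi\,(L_au)_l+O(R_l+N_l^{-1})\big).
$$
Thus $t_lL(\phi u_l)-\phi(L_au)_l\to0$ uniformly, and (\ref{approx}) holds.

{\it The case $\sigma>0$.} Let $(a_l,x_l)$ list each element of
$\mathcal A\times\mathbb Q^n$ infinitely often. Put $\rho_l=2^{-l^2}$,
$B_l=B(x_l,\rho_l)$, $R_l=\rho_l^2$ and $t_l=R_l^2/\sigma$. Let $L$ have jump kernel
$j(|y|)$. Let its diffusion matrix be $\sigma a_l(x/R_l)$ on
$B_l\setminus\bigcup_{l'>l}B_{l'}$, and $\sigma I$ at all remaining points.

Suppose that (\ref{sec}) holds. We claim that $\mu$ is locally doubling. Let
$\overline B(z,r)\subset U$ with $r^2\le1/(1+\gamma)$. Let $g=g_0((\cdot-z)/r)$, where
$g_0\in C_b^\infty$ equals $1-|x|^2$ on $B(0,2)$ and is negative elsewhere. Put
$F=(g^+)^N$ with $N\ge3$. We have $|Lg|\le Cr^{-2}$. By the convexity of
$t\mapsto(t^+)^N$, on $B(z,r)$,
$$
r^2(LF-\gamma F)\ge Ng^{N-2}\big(c(N-1)|x-z|^2r^{-2}-C\big).
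$$
Fix $N$ large. Then $r^2F(LF-\gamma F)$ is at least $g^{2N-2}$ on
$B(z,r)\setminus B(z,r/2)$, and at least $-C$ on $B(z,r/2)$. By approximation in
$C^2$, $\cQ(F,F)\ge0$. Hence $\mu(B(z,3r/4))\le C\mu(B(z,r/2))$, which proves the claim.

By doubling, $\supp\mu$ is open, so it contains a rational point $z$. Doubling also
implies, as usual, that there is $\theta>0$ with
$\mu(B(x,r'))\le C(r'/r)^\theta\mu(B(x,r))$ for $x$ near $z$ and small $r'<r$. Fix
$a\in\mathcal A$ and consider those $l$ with $(a_l,x_l)=(a,z)$. Then
$$
\mu\Big(B_l\cap\bigcup_{l'>l}B_{l'}\Big)\le C\sum_{l'>l}(\rho_{l'}/\rho_l)^\theta\mu(B_l)=o(\mu(B_l)).
$$
Let $\phi_l=\phi((\cdot-z)/\rho_l)$, where $0\le\phi\in C_0^\infty(B(0,1))$ equals 1 on
$B(0,1/2)$. Then $\int\phi_l^2d\mu\asymp\mu(B_l)$. The integrand in (\ref{approx}) is
uniformly bounded. It tends to zero uniformly on $B_l\setminus\bigcup_{l'>l}B_{l'}$,
because $R_l/\rho_l\to0$ and $\int(R_l^2\wedge|y|^2)j(|y|)dy\to0$. So (\ref{approx})
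holds.

This proves the first assertion of Theorem \ref{thmN}. Finally, suppose that the
semigroup $(P^U_t)$ of the part on $U$ of an $L$-process is associated with a lower
bounded semi-Dirichlet form $\cE$ on $L^2(U;\mu)$. For $u,v\in C_0^\infty(U)$ we have
$u-P_t^Uu=-\int_0^tP^U_{t'}Lu\,dt'$, and $Lu$ is bounded. Split $Lu$ into its part on a
compact neighbourhood of $\supp v$ in $U$ and the remainder. Use strong continuity of
the semigroup for the first part and right continuity of the paths for the second.
This gives
$$
t^{-1}(u-P^U_tu,v)\to-\int vLu\,d\mu\qquad(t\downarrow0).
$$
Hence $C_0^\infty(U)\subset D(\cE)$ and $\cE_\gamma=\cQ$ there (cf.\
\cite[Theorem I.2.13]{MR}). So (\ref{sec}) holds for some $\gamma$ and $K$, which is
impossible. \qed

\begin{thebibliography}{99}\small

\bibitem{AP} S. Anulova and H. Pragarauskas, Weak Markov solutions of stochastic
equations, Lithuanian Math. J. 17 (1977).

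\bibitem{ABP} \'A. Arroyo, P. Blanc and M. Parviainen, H\"older regularity for
stochastic processes with bounded and measurable increments, Ann. Inst. H.
Poincar\'e C 40 (2023).

\bibitem{BF} C. Berg and G. Forst, Non-symmetric translation invariant Dirichlet
forms, Invent. Math. 21 (1973).

\bibitem{BG} R.M. Blumenthal and R.K. Getoor, Markov Processes and Potential Theory,
Academic Press, 1968.

\bibitem{Bo} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les
\'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup.
14 (1981).

\bibitem{CC} L.A. Caffarelli and X. Cabr\'e, Fully Nonlinear Elliptic Equations, Amer.
Math. Soc., 1995.

\bibitem{Co} Ph. Courr\`ege, Sur la forme int\'egro-diff\'erentielle des op\'erateurs
de $C_k^\infty$ dans $C$ satisfaisant au principe du maximum, S\'em.
Brelot-Choquet-Deny 10 (1965/66).

\bibitem{EHH} L. Escauriaza, P. Hidalgo-Palencia and S. Hofmann, On the Kato problem
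for elliptic operators in non-divergence form, arXiv:2304.14694.

\bibitem{Fi} P.J. Fitzsimmons, On the quasi-regularity of semi-Dirichlet forms,
Potential Anal. 15 (2001).

\bibitem{Fo} G. Forst, The definition of energy in non-symmetric translation invariant
Dirichlet spaces, Math. Ann. 216 (1975).

\bibitem{FU} M. Fukushima and T. Uemura, Jump-type Hunt processes generated by lower
bounded semi-Dirichlet forms, Ann. Probab. 40 (2012).

\bibitem{HN} W. Hansen and I. Netuka, Hunt's hypothesis (H) and triangle property of
the Green function, Expo. Math. 34 (2016).

\bibitem{HS} Z.-C. Hu and W. Sun, Hunt's hypothesis (H) and Getoor's conjecture for
L\'evy processes, Stochastic Process. Appl. 122 (2012).

\bibitem{HSW} Z.-C. Hu, W. Sun and L.-F. Wang, Two theorems on Hunt's hypothesis (H)
for Markov processes, arXiv:1903.00050.

\bibitem{JS} J. Jacod and A.N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd
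ed., Springer, 2003.

\bibitem{JX} Y. Jiang and L. Xu, A counterexample to integral
Aleksandrov-Bakelman-Pucci estimates for a nonlocal operator, arXiv:2610.16162.

\bibitem{JSW} R.L. Jones, A. Seeger and J. Wright, Strong variational and jump
inequalities in harmonic analysis, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{Ka} M. Kanda, Two theorems on capacity for Markov processes with stationary
independent increments, Z. Wahrsch. Verw. Gebiete 35 (1976).

\bibitem{Kr} N.V. Krylov, On the selection of a Markov process from a system of
processes and the construction of quasi-diffusion processes, Math. USSR Izv. 7 (1973).

\bibitem{KS} N.V. Krylov and M.V. Safonov, An estimate of the probability that a
diffusion process hits a set of positive measure, Soviet Math. Dokl. 20 (1979).

\bibitem{Ku} F. K\"uhn, Existence of (Markovian) solutions to martingale problems
associated with L\'evy-type operators, arXiv:1803.05646.

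\bibitem{LP} M. Lewicka and M.R. Pakzad, Convex integration for the Monge-Amp\`ere
equation in two dimensions, Anal. PDE 10 (2017).

\bibitem{LV} T. Lyons and N. Victoir, An extension theorem to rough paths, Ann. Inst.
H. Poincar\'e C 24 (2007).

\bibitem{MR} Z.-M. Ma and M. R\"ockner, Introduction to the Theory of (Non-Symmetric)
Dirichlet Forms, Springer, 1992.

\bibitem{SW} R.L. Schilling and J. Wang, Lower bounded semi-Dirichlet forms associated
with L\'evy type operators, arXiv:1108.3499.

\bibitem{Si} M.L. Silverstein, The sector condition implies that semipolar sets are
quasi-polar, Z. Wahrsch. Verw. Gebiete 41 (1977).

\bibitem{Su} W. Sun, Counterexamples to the pure-jump formulation of Getoor's
conjecture, arXiv:2612.00628.

\bibitem{SZ} W. Sun and J. Zhang, L\'evy-Khintchine type representation of Dirichlet
generators and semi-Dirichlet forms, arXiv:1303.3552.

\bibitem{Vi} C. Villani, Topics in Optimal Transportation, Amer. Math. Soc., 2003.

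\end{thebibliography}
\end{document}
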